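\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathsf K}
\newcommand{\R}{\mathsf R}
\newcommand{\hm}{\hat\mu_n}

\begin{document}
\title{The continuum network of a branching process with competition: scaling limit, time reversal and minimal cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the scaling limit of critical mean-field directed percolation as a continuum network whose lines of descent both split and merge. The limits have explicit laws and are indexed by two-dimensional subordinators. They provide an order-free genealogy for branching processes with L\'evy--Khintchine competition, including the logistic one. The usual ordered genealogy is the leftmost spanning forest of the network, and reversing time exchanges branching and competition. We then find the maximal number of disjoint lines of descent in a large population. It is given by the Legendre transform of an area. It is also asymptotic to minus the logarithm of the extinction probability, and to the rank, over any field, of the product of the adjacency matrices. For instance, a product of $T$ independent $N\times N$ Bernoulli$(1/N)$ matrices has rank asymptotic to $\frac{\Gamma(1/3)^9}{12\sqrt3\,\pi^3}\,N/T^2$ when $1\ll T\ll\sqrt N$.
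\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Branching processes with competition and their genealogies}

A continuous state branching population with competition is specified by a branching mechanism
\[
\psi(y)=\alpha y+\tfrac12\sigma^2y^2+\int_0^\infty(e^{-vy}-1+vy)\,\Pi(\dd v),\qquad \int (v\wedge v^2)\,\Pi(\dd v)<\infty,
\]
and a competition mechanism $g\ge0$, with primitive $G(x)=\int_0^xg$. The choice $g(x)=cx$ gives Lambert's logistic process \cite{Lam}. As in \cite{DL}, all initial times and sizes can be coupled through the flow
\begin{equation}\label{flow}
\begin{split}
Z_{s,t}(z)=z&-\int_s^t\big(\alpha Z_{s,r}(z)+G(Z_{s,r}(z))\big)\dd r+\sigma\int_s^t\!\int_0^{Z_{s,r-}(z)}W(\dd r,\dd u)\\
&+\int_s^t\!\int_0^{Z_{s,r-}(z)}\!\!\int_0^\infty v\,\tilde N(\dd r,\dd u,\dd v).
\end{split}
\end{equation}
Here $W$ is a white noise and $\tilde N$ is an independent compensated Poisson measure with intensity $\dd r\,\dd u\,\Pi(\dd v)$.

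Suppose that $\alpha\ge0$, that $\int^\infty\dd y/\psi(y)<\infty$ and that $g$ is locally bounded. Berestycki, Fittipaldi and Fontbona \cite[Proposition 1.1]{BFF} show that \eqref{flow} has a unique strong solution, nondecreasing and right-continuous in $z$, and that $Z_{s,t}(z)=Z_{r,t}(Z_{s,r}(z))$ a.s.\ for $s\le r\le t$. The flow defines a genealogy: the ancestor at time $s$ of the individual $\zeta$ at time $t$ is
\[
Z_{s,t}^{-1}(\zeta)=\inf\{z:Z_{s,t}(z)\ge\zeta\}.
\]
For $g$ nondecreasing and locally Lipschitz, they represent the flow by the local times of a L\'evy forest in which each individual is pruned at rate $g$ of the surviving mass on its left \cite[Theorem 1.3]{BFF}.

The left-to-right order is not a feature of the population, and it hides a symmetry. When $G$ is itself a branching mechanism, the process is in Laplace duality with the one in which $\psi$ and $G$ are exchanged \cite{Fou,FR}. A tree cannot display this, since a tree turned upside down is not a tree.

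The way out is visible in discrete models. There, competition means that two lines of descent land on the same site, and pruning keeps only the left one. We keep both and let them merge. Our aim is to find the scaling limit of the resulting directed graph, and to measure its capacity.

\subsection{Layered random graphs}

Fix $n\ge1$, $\hbar>0$, and a finite measure $\mu_n$ on $(0,\infty)^2$ such that $\nu_n(\dd u,\dd v)=\mu_n(\dd u,\dd v)/(uv)$ is also finite. The graph $\cG_n$ has independent \emph{layers} indexed by $\mathbb Z$, each a Poisson point process of intensity $\hbar^{-1}\nu_n$. Layer $k$ lies at \emph{height} $k/n$. A vertex $(u,v)$ has in-weight $u$ and out-weight $v$. Given the layers, $(u,v)$ sends to each vertex $(u',v')$ of the next layer an independent Poisson number of edges, with mean $\hbar vu'$. This is a layered, directed version of the Norros--Reittu graph \cite{NR}. The value $\hbar=1$ will be the critical window, and $\hbar\to0$ the large population limit.

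Put $\hm(x,y)=\int e^{-ux-vy}\dd\mu_n$ and $h_n=n(1-\hm)$. We assume throughout:
\begin{itemize}
\item[\bf(A)] $h_n$ converges pointwise on $[0,\infty)^2$ to a finite function $h$ which is continuous at the origin.
\end{itemize}
Then $h$ is a constant plus the Laplace exponent of a two-dimensional subordinator:
\begin{equation}\label{LK}
h(x,y)=a+bx+cy+\int(1-e^{-ux-vy})\,M(\dd u,\dd v),
\end{equation}
with $a\in\mathbb R$, $b,c\ge0$ and $\int 1\wedge(u+v)\,\dd M<\infty$. Every such $h$ occurs (Appendix \ref{appA}). We set
\[
H(x,y)=\int_0^x\!\!\int_0^yh .
\]
If $g$ is a Bernstein function with $g(0)=0$, we may take
\begin{equation}\label{sep}
h(x,y)=g(x)+\psi'(y),\qquad H(x,y)=yG(x)+x\psi(y).
\end{equation}

Some results need a discrete form of Grey's condition, in both time directions. Let $f_n(x)=\int_0^x\hm(x',0)\dd x'$ and $f_n^*(y)=\int_0^y\hm(0,y')\dd y'$.
\begin{itemize}
\item[\bf(G)] For every $\delta>0$, the $\lfloor\delta n\rfloor$-th iterates of $f_n$ and of $f_n^*$, started from $\infty$, stay bounded as $n\to\infty$.
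\end{itemize}

The basic example is $\mu_n=(1+\theta/n)\delta_{(1/n,1/n)}$. This is directed percolation on the complete graph, or the Reed--Frost SIS epidemic, with about $N=n^2/\hbar$ sites and mean degree $1+\theta/n$. Here $h=x+y-\theta$, which is the logistic Feller case. Condition (G) holds because $1/f_n(x)\ge(1-C/n)(1/x+1/(2n))$.

\subsection{Backbones and their continuum law}

Let $\hbar=1$. A \emph{terminal} $(s,y,x)$ is an extra vertex with in-weight $y\ge0$ and out-weight $x\ge0$. It is added to layer $\lfloor ns\rfloor$ and given edges by the usual rule. Fix finitely many terminals with distinct heights.

\begin{definition}
The \emph{backbone} $\cN_n$ consists of the terminals and of all directed paths from a terminal to a terminal. Ordinary vertices with one incoming and one outgoing backbone edge are erased, and their two edges concatenated. The remaining ordinary vertices are called \emph{nodes}.
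\end{definition}

Thus $\cN_n$ is a \emph{diagram}: a finite directed multigraph with heights increasing along edges, in which every node has in-degree $i\ge1$ and out-degree $o\ge1$, with $i+o\ge3$. When the heights are distinct, we number the vertices by increasing height, $t_1<\dots<t_r$. The resulting multigraph on $\{1,\dots,r\}$, with its terminals marked, is the \emph{shape} $\gamma$. Diagrams converge when their shapes are eventually equal and their heights converge. We write $\gamma!$ for the product of the factorials of the edge multiplicities, and $m_l$ for the number of edges that span $(t_l,t_{l+1})$.

The limit law is built from two kinds of kernels on $[0,\infty)$. Write $e_y(z)=e^{-yz}$. For $m\ge0$, the kernels $P^{(m)}_s$ solve
\begin{equation}\label{Pm}
P^{(m)}_te_y(x)=e^{-xy}+\int_0^tP^{(m)}_s\big[(H(\cdot,y)-mh(\cdot,y))\,e_y\big](x)\,\dd s,\qquad y\ge0 .
\end{equation}
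Proposition \ref{semigroup} gives existence and uniqueness. In case \eqref{sep}, $P^{(0)}$ is the semigroup of the branching process with competition. For $m\ge1$, each of $m$ lines adds immigration with mechanism $\psi'-\alpha$ and killing at rate $\alpha+g(z)$.

Next, a vertex $l$ with degrees $(i,o)$ carries the kernel
\[
J_lf(z)=\int e^{-uz}f(z+v)\,M_l(\dd u,\dd v).
\]
If $l$ is the terminal $(s,y,x)$, then $M_l=y^ix^o\delta_{(y,x)}$, with $0^0=1$. If $l$ is a node, then $M_l$ is
\[
M_{i,o}=u^{i-1}v^{o-1}M+\big(b\mathbf 1_{\{(i,o)=(2,1)\}}+c\mathbf 1_{\{(i,o)=(1,2)\}}\big)\delta_{(0,0)} .
\]
The continuum backbone $\cN$ is defined by
\begin{equation}\label{law}
\P(\text{shape }\gamma,\ \text{node heights}\in\dd\mathbf t)
=\frac1{\gamma!}\,\big(J_1P^{(m_1)}_{t_2-t_1}J_2\cdots P^{(m_{r-1})}_{t_r-t_{r-1}}J_r\mathbf 1\big)(0)\,\dd\mathbf t .
\end{equation}
In case \eqref{sep} we have $M_{i,o}=0$ when $i,o\ge2$. Each node is then a split, governed by $\psi$, or a merge, governed in the same way by $G$.

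\subsection{Main results}

\begin{theorem}[\bf Invariance principle]\label{T1}
Let $\hbar=1$.
\begin{itemize}
\item[i)] For every finite set of terminals with distinct heights, \eqref{law} is a probability law, and $\cN_n$ converges in law to $\cN$.
\item[ii)] Reverse the edges and change the sign of the heights. Then $\cN$ becomes the continuum backbone with exponent $h(y,x)$ and terminals $(-s,x,y)$.
\item[iii)] Assume {\rm(G)}. Let $\cN_n^\lambda$ be the backbone for the terminals $(s,0,\lambda)$ and $(t,\lambda,0)$, coupled so as to increase with $\lambda$. For $\lambda=\infty$, the terminals are joined to the whole adjacent layers. Then, for $0<\delta<(t-s)/2$,
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\P\big(\cN_n^\lambda\text{ and }\cN_n^\infty\text{ differ between heights }s+\delta\text{ and }t-\delta\big)=0 .
\]
\end{itemize}
\end{theorem}

The laws \eqref{law} are consistent under removal of terminals, because the discrete ones are. We call this family the \emph{continuum network} with exponent $h$. Part iii) says that it misses no macroscopic line of descent. The theorem also holds with layers of fixed size (Appendix \ref{appC}).

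Now take the terminals $(0,0,x)$ and $(t,y,0)$, called the source and the sink. Order the outgoing edges of each vertex of $\cN$ uniformly at random. For each edge into the sink, select the lexicographically first path from the source that ends with this edge. The selected paths $\pi_1<\dots<\pi_L$ form the \emph{leftmost forest}. Write $i\sim_sj$ if $\pi_i$ and $\pi_j$ use the same edge just above height $s$.

\begin{theorem}[\bf The ordered genealogy is a spanning forest]\label{T2}
Assume \eqref{sep}, with $\alpha\ge0$ and $\int^\infty\dd y/\psi<\infty$. Given the flow \eqref{flow}, let $\zeta_1<\dots<\zeta_{L'}$ be a Poisson process of rate $y$ on $[0,Z_{0,t}(x)]$. Write $i\approx_sj$ if $Z_{s,t}^{-1}(\zeta_i)=Z_{s,t}^{-1}(\zeta_j)$. Then $(L,(\sim_s)_{0\le s<t})$ and $(L',(\approx_s)_{0\le s<t})$ have the same finite-dimensional distributions.
\end{theorem}

In particular, $\E e^{-yZ_{0,t}(x)}$ is the probability that $\cN$ has no edge. Laplace duality is the statement that this event is unchanged by time reversal.

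The network also has a capacity, which cannot be read from a spanning forest. Let $\K_n$ be the maximal number of vertex-disjoint paths from layer $1$ to layer $T$ of $\cG_n$. By Menger's theorem, it is the least number of individuals whose removal makes the population extinct by generation $T$. Give i.i.d.\ nonzero coefficients in a field to the pairs of adjacent vertices, and the coefficient $0$ to the other pairs. The field and the law of the coefficients are arbitrary and may depend on $n$. Let $\R_n$ be the rank of the product of the resulting $T-1$ matrices.

\begin{theorem}[\bf Minimal cut, rank and extinction]\label{T3}
Assume {\rm(G)}, $\hbar=\hbar_n\to0$ and $T/n\to t>0$. Then
\begin{equation}\label{S}
S(t)=\sup_{E>0}\Big(\mathrm{Area}\big\{(x,y)\in[0,\infty)^2:H(x,y)\le E\big\}-tE\Big)
\end{equation}
is finite, and
\[
\hbar\K_n\to S(t),\qquad \hbar\R_n\to S(t),\qquad -\hbar\log\P(\K_n=0)\to S(t).
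\]
The first two limits hold in probability.
\end{theorem}

For stable mechanisms, $H=xy^p+yx^q$ with $p,q\in(1,2]$, scaling gives $S(t)=S(1)\,t^{-1/(p-1)-1/(q-1)}$. In the logistic case the constant is explicit. Put
\[
\kappa=\frac{\Gamma(1/3)^9}{12\sqrt3\,\pi^3}=11.027\ldots
\]

\begin{corollary}\label{cor}
{\rm i)} Let $A_1,\dots,A_T$ be independent $N\times N$ matrices over any field, with i.i.d.\ entries that are nonzero with probability $(1+\theta/T)/N$. If $T\to\infty$ and $T^2/N\to0$, then
\[
\frac{T^2}N\,\mathrm{rank}(A_1\cdots A_T)\to S(1)\quad\text{in probability},
\]
where $H=xy(\frac{x+y}2-\theta)$. The same holds for the number of disjoint crossing paths. For $\theta=0$, $S(1)=\kappa$.

{\rm ii)} In the continuum network with $h=x+y$, take the terminals $(0,0,\lambda)$ and $(t,\lambda,0)$. Consider the maximal number of source--sink paths sharing no edge and no node, and let $\K(t)$ be its limit in law as $\lambda\to\infty$. Then $t^2\K(t)\to\kappa$ in probability as $t\to0$.
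\end{corollary}

\subsection{Organization of the paper}

In Section \ref{s2} we study the kernels that describe one layer of $\cG_n$. In Section \ref{s3} we express the law of $\cN_n$ as a product of such kernels and prove Theorem \ref{T1}. In Section \ref{s4} we read a discrete flow in the graph and prove Theorem \ref{T2}. Section \ref{s5} proves Theorem \ref{T3} and Corollary \ref{cor}, by adding the last layer of the graph gradually. Auxiliary facts are proved in the Appendix.

\subsection{Discussion of related results}

The genealogies of \cite{BFF,LPW,LiPW} are ordered trees. They allow more general interactions than ours, since we need $g$ to be a Bernstein function. For the critical SIS epidemic, Dolgoarshinnykh and Lalley \cite{DoL} proved that the population size converges to the logistic Feller diffusion. Theorem \ref{T1} describes the graph underneath that limit.

Laplace duality itself is not new. See Foucart \cite{Fou} for the logistic case, Foucart and Vidmar \cite{FV} for the general theory, and Foucart and Rebotier \cite{FR} for L\'evy--Khintchine drifts. The last paper leaves open how to understand these interactions at the level of individuals, and how they emerge from discrete models. Theorems \ref{T1} and \ref{T2} give an answer for mechanisms with a finite derivative at $0$. Lines that split and merge are familiar from the ancestral selection graph \cite{KN}.

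The network is a space-time counterpart of the continuum random graph of Addario-Berry, Broutin and Goldschmidt \cite{ABG}, which is a tree with finitely many identifications. Here every death by competition is an identification, and terminals are used to extract finite pieces. Our mode of convergence is close to that of Goldschmidt and Stephenson \cite{GS} for the critical random digraph. We make no claim about undirected distances or about lattice models.

For a single sparse random matrix, matching numbers and ranks were found in \cite{KS,BLS,CO}. Disjoint paths in time-dependent random graphs were studied in the physics literature \cite{PH}. We know of no earlier counterpart of \eqref{S}. In the logistic case, $H$ is the Hamiltonian of Reggeon field theory without space \cite{CS}, and Hamiltonians of this kind are standard in WKB studies of extinction \cite{AM}. Our proof borrows the interpolation and Hamilton--Jacobi viewpoint of \cite{BM,Mou}. Step 3 of Proposition \ref{lower} adapts the pinning idea of \cite{CO}.

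\section{The kernels of one layer}\label{s2}

Constants $C$ may depend on the sequence $(\mu_n)$, the time horizon and other fixed parameters, but not on $n$ or $\hbar$. Estimates are meant for large $n$. We write $|\mu_n|$ for the total mass, $H_n(x,y)=\int_0^x\int_0^yh_n$, and
\begin{equation}\label{Phi}
\Phi_n(x,y)=\int(1-e^{-ux})(1-e^{-vy})\,\dd\nu_n=\int_0^x\!\!\int_0^y\hm=xy-\frac{H_n(x,y)}n .
\end{equation}

\subsection{Basic estimates}

The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] The function $h_n$ is nondecreasing in each variable, $-C\le h_n\le C(1+x+y)$, and $h_n\to h$ locally uniformly. Moreover, $|\mu_n|\le1+C/n$ and $\int1\wedge(u+v)\,\dd\mu_n\le C/n$.
\item[ii)] $\beta(B):=\limsup_nn\mu_n(u\vee v>B)$ tends to $0$ as $B\to\infty$.
\item[iii)] If $i,o\ge1$ and $i+o\ge3$, then $nu^{i-1}v^{o-1}\mu_n\to M_{i,o}$ vaguely on $[0,\infty)^2$.
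\end{itemize}
\end{lemma}

A \emph{source of strength $x$} sends Poisson$(xu)$ edges to each vertex $(u,v)$ of the next layer. A \emph{sink of strength $y$} receives Poisson$(yv)$ edges from each vertex of the previous layer. Suppose that $k\le Cn$ layers lie between them. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
\begin{align}
\E\,\#\{\text{source--sink paths}\}&=\hbar^{-1}xy|\mu_n|^k\le Cxy/\hbar,\label{paths}\\
\E\,\#\{\text{vertices on these paths with }u\vee v>B\}&\le Cxy\,(\beta(B)+o(1))/\hbar .\label{big}
\end{align}

Let $X_k$ be $\hbar$ times the total out-weight of the vertices reached from the source in the $k$-th layer after it, and let $X_0=x$. Given the past, the vertices reached in the next layer form a Poisson process of intensity $\hbar^{-1}(1-e^{-uX_k})\nu_n$. Hence
\begin{equation}\label{mean}
\E[X_{k+1}\mid X_k]=f_n(X_k)\le|\mu_n|X_k .
\end{equation}
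Since $f_n$ is concave and increasing, (G) implies that $\E X_{\lfloor\delta n\rfloor}\le C_\delta$, even when $x=\infty$. The same holds backwards from a sink.

\subsection{Convergence of the iterated kernels}

Let $\hbar=1$. Give each vertex $(u,v)$ of one layer an independent exponential variable of rate $u$. Let $Z^n(z)$ be the total out-weight of the vertices whose variable is at most $z$.

For $0=z_0\le z_1\le\dots\le z_r$ and $\eta_1\ge\dots\ge\eta_r\ge0$, put
\[
D=D(z,\eta)=\bigcup_{j=1}^r[0,z_j]\times[0,\eta_j],\qquad e_\eta(z)=e^{-|D|}=\exp\Big(-\sum_j\eta_j(z_j-z_{j-1})\Big).
\]
We consider two cases together.
\begin{itemize}
\item If $m=0$ and $r\ge1$, let $Q_{n,0}(z,\cdot)$ be the law of $(Z^n(z_j))_{j\le r}$.
\item If $r=1$ and $m\ge0$, let
\[
Q_{n,m}f(z)=\int\E f\Big(Z^n(z)+\sum_{l\le m}v_l\Big)\prod_{l\le m}e^{-u_lz}\mu_n(\dd u_l,\dd v_l).
\]
\end{itemize}
In both cases the exponential formula for Poisson processes gives
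\begin{equation}\label{symbol}
Q_{n,m}e_\eta(z)=\hm(z_r,\eta_1)^m\exp\Big(-\int_D\hm\Big).
\end{equation}
Put
\[
\mathcal L(z,\eta)=\Big(\int_Dh-mh(z_r,\eta_1)\Big)e^{-|D|}.
\]
A \emph{solution started from $x$} is a weakly continuous family $(p_s)_{s\ge0}$ of finite measures such that, for all $t$ and $\eta$,
\begin{equation}\label{fwd}
\int_0^t\langle p_s,|h(z_r,0)|\rangle\,\dd s<\infty,\qquad
\langle p_t,e_\eta\rangle=e_\eta(x)+\int_0^t\langle p_s,\mathcal L(\cdot,\eta)\rangle\,\dd s .
\end{equation}
For $r=1$ this is equation \eqref{Pm}.

\begin{proposition}\label{semigroup}
There is exactly one solution started from $x$. If $x_n\to x$ and $k_n/n\to s$, then $Q_{n,m}^{k_n}(x_n,\cdot)\to p_s$ weakly.
\end{proposition}

\begin{proof}
\emph{Step 1: tightness.} Let $\bar\mu=1\vee|\mu_n|$. For $k\le Cn$, the mass of $Q_{n,m}^k(x_n,\cdot)$ is at most $\bar\mu^{mk}\le C$. It suffices to control the last coordinate, so take $r=1$. By \eqref{symbol},
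\[
Q_{n,m}(1-e_\varepsilon)\le\bar\mu^m(1-e_{\bar\mu\varepsilon})+m\bar\mu^{m-1}\,\frac{h_n(0,\varepsilon)-h_n(0,0)}n .
\]
Iterating gives $Q_{n,m}^k(1-e_\varepsilon)(x_n)\le C\big(\varepsilon x_n+h_n(0,C\varepsilon)-h_n(0,0)\big)$. This tends to $0$ as $n\to\infty$ and then $\varepsilon\to0$, which proves tightness.

\emph{Step 2: limit points.} Fix $\eta$ with $\eta_r>0$. By Lemma \ref{basic} i), $n(Q_{n,m}e_\eta-e_\eta)\to\mathcal L(\cdot,\eta)$ locally uniformly. We claim that
\begin{equation}\label{unif}
\sup_zn\,|Q_{n,m}e_\eta(z)-e_\eta(z)|\le C .
\end{equation}
Choose $\varepsilon$ so small that $\hm\ge1/2$ on $[0,\varepsilon n]\times[0,\eta_1]$. If $z_r\le\varepsilon n$, the quantity in \eqref{unif} is at most $C(1+z_r)^2e^{-z_r\eta_r/2}$. If $z_r>\varepsilon n$, it is at most $Cne^{-\varepsilon n\eta_r/2}$. This proves the claim.

The functions $e_\eta$ with $\eta_r>0$ determine finite measures. So, by Step 1 and \eqref{unif}, every subsequence has a further one along which $Q_{n,m}^{\lfloor ns\rfloor}(x_n,\cdot)$ converges, locally uniformly in $s$. The limit $(p_s)$ is weakly continuous and satisfies the equation in \eqref{fwd} when $\eta_r>0$.

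If $m=0$, the integrability condition in \eqref{fwd} follows from \eqref{mean}. If $m\ge1$, the total loss of mass is at most $1$:
\[
\frac1n\sum_{k<nt}Q_{n,m}^k\big[n(1-\hm(\cdot,0)^m)\big](x_n)\le1 .
\]
The function in brackets is bounded below and tends to $mh(\cdot,0)$ locally uniformly. Fatou's lemma gives the integrability condition.

Since $a\le h(x,y)\le h(x,0)+h(0,y)-a$, we have
\begin{equation}\label{dom}
|\mathcal L(z,\eta)|\le C\big(1+|h(z_r,0)|+|h(0,\eta_1)|\big).
\end{equation}
Dominated convergence now extends the equation to $\eta_r=0$. Thus $(p_s)$ is a solution.

\emph{Step 3: uniqueness.} We use the duality method of \cite[Section 4.4]{EK}. Apply Steps 1 and 2 to $\mu_n$ with its two coordinates exchanged. This gives a solution $(p_s^*)$ in the variable $\eta$, from any starting point $\eta^0$, for the same function $\mathcal L$. Let $(p_s)$ be any solution started from $x$, and put
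\[
F(s,s')=\langle p_s\otimes p^*_{s'},e^{-|D|}\rangle,\qquad \ell(s,s')=\langle p_s\otimes p^*_{s'},\mathcal L\rangle .
\]
By \eqref{dom}, $\ell$ is locally integrable. The two equations and Fubini's theorem give
\[
\int_0^t\big(F(t-s,s)-F(0,s)\big)\dd s=\iint_{s+s'\le t}\ell=\int_0^t\big(F(s,t-s)-F(s,0)\big)\dd s .
\]
By continuity, $F(t,0)=F(0,t)$ for all $t$. So $\langle p_t,e_{\eta^0}\rangle$ does not depend on the choice of $(p_s)$.
\end{proof}

\section{The invariance principle}\label{s3}

In this section $\hbar=1$.

\subsection{The backbone has boundedly many edges}

Call a path \emph{direct} if it joins two terminals and has no terminal in its interior. Let $P$ be the number of direct paths. By \eqref{paths}, $\E P\le C$.

\begin{lemma}\label{edges}
The diagram $\cN_n$ has at most $2P$ nodes and at most $3P$ edges.
\end{lemma}

\begin{proof}
Mark one outgoing edge of each node. Extend an unmarked edge backwards to a terminal in any way, and forwards to a terminal along marked edges. The given edge is the last unmarked edge of the resulting direct path. Therefore $\#\text{edges}-\#\text{nodes}\le P$. Counting degrees gives $2\,\#\text{edges}\ge3\,\#\text{nodes}$. The two inequalities prove the lemma.
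\end{proof}

\subsection{An exact formula}

Let $\chi_B:[0,\infty)^2\to[0,1]$ be continuous, compactly supported, equal to $1$ on $[0,B]^2$, and increasing in $B$. Let $\chi(\cN_n)$ be the product of $\chi_B$ over the nodes.

Fix a shape $\gamma$ and layers $k_1<\dots<k_r$ for its vertices. Let $m_l'$ be the number of edges that pass strictly across layer $k_l$. Put
\[
J_{n,l}f(z)=\int e^{-uz}\,Q_{n,m'_l}[f(\cdot+v)](z)\,M_{n,l}(\dd u,\dd v),
\]
where $M_{n,l}=M_l$ for a terminal, and $M_{n,l}=\chi_Bu^{i-1}v^{o-1}\mu_n$ for a node with degrees $(i,o)$.

\begin{lemma}\label{exact}
We have
\[
\E\big[\chi(\cN_n);\text{ shape }\gamma,\text{ layers }(k_l)\big]=\frac1{\gamma!}\big(J_{n,1}Q_{n,m_1}^{k_2-k_1-1}J_{n,2}\cdots Q_{n,m_{r-1}}^{k_r-k_{r-1}-1}J_{n,r}\mathbf 1\big)(0).
\]
\end{lemma}

\begin{proof}
Subdivide every edge of $\gamma$ at each layer that it crosses. The subdivided graph has $\gamma!$ automorphisms that preserve the layers and the terminals. We count its embeddings in $\cG_n$ whose image is the whole backbone.

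Apply the Mecke formula to the vertices and then to the edges. This plants a copy of the subdivided graph. Each planted edge contributes the out-weight of its tail times the in-weight of its head. So a node is integrated against $u^iv^o\nu_n$, a subdivision point against $uv\nu_n=\mu_n$, and a terminal contributes $y^ix^o$. The rest of the graph has its original law, with the planted vertices present and carrying further edges by the usual rule.

Count the terminals among the planted vertices. Every planted node or subdivision point lies on a planted path between terminals. So the planted copy is the whole backbone if and only if no path of unplanted edges joins two planted vertices.

We compute the probability of this event layer by layer. Let $\xi_k$ be the total out-weight of those vertices of layer $k$ which are planted, or are reached from a planted vertex by unplanted edges. Suppose that $\xi_{k-1}=z$. A planted vertex $(u,v)$ of layer $k$ receives no unplanted edge from the vertices counted by $\xi_{k-1}$ with probability $e^{-uz}$. Independently, $\xi_k$ is the planted out-weight in layer $k$ plus a copy of $Z^n(z)$. After integration over the planted weights, this transition is $Q_{n,m_l}$ for $k_l<k<k_{l+1}$, and $J_{n,l}$ for $k=k_l$.
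\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of {\rm i)} and {\rm ii)}]
Suppose that $\gamma$ has $d$ nodes. Let $\rho^B_\gamma(\mathbf t)$ be the density in \eqref{law}, with $M_{i,o}$ replaced by $\chi_BM_{i,o}$.

Let $\pi_n\to\pi$ be weakly convergent finite measures. By Proposition \ref{semigroup}, $\pi_nQ_{n,m}^{j_n}\to\pi P_s^{(m)}$ whenever $j_n/n\to s$. Taking $j_n=1$ shows that $Q_{n,m}[f(\cdot+v)](z)\to f(z+v)$ boundedly and locally uniformly, for $f$ bounded and continuous. Hence $\pi_nJ_{n,l}\to\pi J_l$ for a terminal. For a node, Lemma \ref{basic} iii) shows that $n\pi_nJ_{n,l}$ converges to the analogous limit, with $\chi_BM_{i,o}$.

It follows that $n^d$ times the expression in Lemma \ref{exact} converges to $\rho_\gamma^B(\mathbf t)$ when $k_l/n\to t_l$ for all $l$. It is bounded by a constant that depends on $\gamma$ and $B$.

Now consider a fixed multigraph with $d$ nodes, two of whose vertices lie in the same layer. There are $O(n^{d-1})$ choices of layers. For each, the expected number of embeddings with node weights in the support of $\chi_B$ is $O(n^{-d})$. So ties have a vanishing contribution.

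Let $F$ be a bounded continuous function of the diagram. There are finitely many shapes with at most $L$ edges. By dominated convergence, Lemma \ref{edges} and \eqref{big},
\[
\limsup_n\Big|\E F(\cN_n)-\sum_{\gamma\text{ with at most }L\text{ edges}}\int F(\gamma,\mathbf t)\rho^B_\gamma(\mathbf t)\,\dd\mathbf t\Big|\le C\|F\|_\infty\big(L^{-1}+\beta(B)\big).
\]
As $B\to\infty$, $\rho_\gamma^B$ increases to the density \eqref{law}. Let $B\to\infty$ and $L\to\infty$. The choice $F=1$ shows that \eqref{law} has total mass $1$, and general $F$ gives i).

The argument applies to terminals placed in any layers with the right limiting heights. The reversal of $\cG_n$ is the graph built from $\mu_n$ with its coordinates exchanged. So ii) follows from i).
\end{proof}

\begin{proof}[Proof of {\rm iii)}]
Let $X^\lambda$ be the out-weight reached from the source in layer $\lfloor n(s+\delta)\rfloor$. Let $Y^\lambda$ be the in-weight of the vertices of layer $\lfloor n(t-\delta)\rfloor$ that lead to the sink. Condition on the graph outside the two layers. By the computation in \eqref{paths}, the backbones differ between them with probability at most $C(X^\infty Y^\infty-X^\lambda Y^\lambda)$.

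By (G), $X^\infty$ and $Y^\infty$ are tight. Also $X^\lambda\le X^\infty$. By symmetry, it suffices to show that $\E e^{-X^\lambda}-\E e^{-X^\infty}$ is small.

The function $\varphi_k=Q_{n,0}^ke_1$ is nonincreasing, and $|\varphi_{k+1}-\varphi_k|\le C/n$ by \eqref{unif}. Let $k$ be the number of steps from the source to the layer of $X^\lambda$, and let $j=\lfloor\varepsilon n\rfloor$ with $\varepsilon<\delta$. The Markov property after $j$ steps and (G) give
\[
\E e^{-X^\infty}\ge\varphi_{k-j}(\lambda)-C_\varepsilon/\lambda\ge\E e^{-X^\lambda}-C\varepsilon-C_\varepsilon/\lambda .
\]
Let $\lambda\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{The leftmost forest}\label{s4}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: a discrete flow.} Take any sequence $(\mu_n)$ with exponent \eqref{sep}, and $\hbar=1$. The sink lies in layer $T=\lfloor nt\rfloor$.

We lay out the reached vertices of layer $k$ as consecutive intervals in $[0,X_k]$, with lengths equal to their out-weights. The source is $[0,x]$. Each edge leaving a reached vertex gets an independent uniform \emph{position} in the interval of that vertex. The reached vertices of layer $k+1$ are then laid out in the order of the smallest position of their incoming edges.

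The positions of the edges into a vertex $(u,v)$ form a Poisson process of rate $u$ on $[0,X_k]$. Extend these processes independently to $[0,\infty)$. Let $Z^n_{k,k+1}(z)$ be the total out-weight of the vertices whose first point is at most $z$. These maps are independent copies of $Z^n$. Write $Z^n_{k,l}$ for their compositions.

The positions order the edges out of each vertex uniformly at random. By induction on $k$, the order of the positions in $[0,X_k]$ is the lexicographic order of the first paths ending with these edges. The edges into the sink form a Poisson process $\zeta^n_1<\zeta_2^n<\cdots$ of rate $y$ on $[0,Z^n_{0,T-1}(x)]$. The first path ending with $\zeta^n_i$ leaves layer $k$ at the position
\[
A^n_{k,i}=(Z^n_{k,T-1})^{-1}(\zeta^n_i).
\]
So the discrete version of $i\sim_sj$ is the relation $A^n_{\lfloor ns\rfloor,i}=A^n_{\lfloor ns\rfloor,j}$. Almost surely, $\cN$ has no node at a given height. By Theorem \ref{T1}, the discrete relations therefore converge in law to $(L,(\sim_s))$, jointly for finitely many $s$.

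\emph{Step 2: convergence of the flow.} Let $z_1\le\dots\le z_r$, and write $Z_j=Z_{0,s}(z_j)$ and $Z_0=0$. The increments $Z_j-Z_{j-1}$ are driven by disjoint parts of the noises in \eqref{flow}. By It\^o's formula, the drift of $e_\eta(Z_1,\dots,Z_r)$ is this function multiplied by
\[
\sum_j\Big((Z_j-Z_{j-1})\psi(\eta_j)+\eta_j\big(G(Z_j)-G(Z_{j-1})\big)\Big)=\int_Dh .
\]
Since $\E Z_r\le z_r$, the laws of $(Z_1,\dots,Z_r)$ solve \eqref{fwd} with $m=0$. By Proposition \ref{semigroup}, the $r$-point motions of the discrete flow converge to those of \eqref{flow}, also for converging starting points.

Both flows are independent over disjoint time intervals and satisfy the composition rule. Hence the finite-dimensional distributions of $Z^n_{\lfloor ns\rfloor,T-1}(z)$, in $(s,z)$, converge to those of $Z_{s,t}(z)$.

\emph{Step 3: ancestors.} Fix finitely many $s$. By Skorokhod's theorem, we may assume that the convergence in Step 2 is almost sure for $z\in\mathbb Q_+\cup\{x\}$. Use one independent Poisson process for all the $\zeta^n_i$ and the $\zeta_i$. The numbers of sampled points then eventually agree.

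The generalized inverses of monotone functions converge at all continuity points of the limiting inverse. The $\zeta_i$ are almost surely such points. Hence $A^n_{\lfloor ns\rfloor,i}\to Z_{s,t}^{-1}(\zeta_i)$.

It remains to see that distinct discrete ancestors have distinct limits. Let $k=\lfloor ns\rfloor$, and let $Y$ be the in-weight of the vertices of layer $k+1$ that lead to the sink. Given $X_k$ and $Y$, the positions of all backbone edges leaving layer $k$ form a Poisson process of rate $Y$ on $[0,X_k]$. Two of them lie within distance $\varepsilon$ with probability at most $\E[1\wedge\varepsilon X_kY^2]$. This tends to $0$ with $\varepsilon$, uniformly in $n$, because $X_k$ and $Y$ have bounded means. The discrete relations therefore also converge in law to $(L',(\approx_s))$.
\end{proof}

\section{Disjoint lines of descent}\label{s5}

In this section $\hbar\to0$, $T/n\to t$ and $k\le T$.

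\subsection{Adding a layer gradually}

Fix $x>0$. The \emph{inputs} are the vertices of layer $1$ joined to a source of strength $x$. The \emph{outputs} are the vertices of layer $k$ joined to a sink of strength $y$. Let $\K_k(x,y)$ be the maximal number of vertex-disjoint paths from inputs to outputs. Let $\R_k(x,y)$ be the rank of the corresponding submatrix of the product.

The paths through a given vertex contribute a matrix of rank at most one. So deleting a vertex changes $\K_k$ and $\R_k$ by at most one, and changes neither if the vertex lies on no input--output path. By Menger's theorem, $\R_k\le\K_k$.

We treat three quantities together. The symbol $W_k(y)$ stands for any one of
\[
\hbar\,\E\K_k(x,y),\qquad \hbar\,\E\R_k(x,y),\qquad -\hbar\log\P(\K_k(x,y)=0).
\]
We call these the cut, rank and extinction cases. In all three, $W_1(y)=\Phi_n(x,y)$.

Fix $k$ and $y$, and let $\tau\in[0,1]$ and $z\ge0$. Replace layer $k+1$ by two independent families of output vertices, which we call \emph{probes}.
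\begin{itemize}
\item Each vertex $(u,v)$ of layer $k$ gets Poisson$(zv)$ \emph{simple} probes, joined only to it.
\item The \emph{compound} probes form a Poisson process of intensity $\tau\hbar^{-1}(1-e^{-vy})\nu_n$. They are joined to layer $k$ by the usual rule.
\end{itemize}
Define $\K(\tau,z)$, $\R(\tau,z)$ and $W(\tau,z)$ with the probes as outputs. Then
\[
W(0,z)=W_k(z),\qquad W(1,0)=W_{k+1}(y).
\]

\begin{lemma}\label{deriv}
There are random variables $p,\Delta\ge0$, depending on $(\tau,z)$, such that
\[
\partial_zW=\E p,\qquad \partial_\tau W=\E[\Phi_n(p,y)-\Delta].
\]
The variable $p$ is stochastically smaller than $X_k$, and $\Delta=0$ except in the rank case.
\end{lemma}

\begin{proof}
In the cut and rank cases, let $F$ be the set of vertices of layer $k$ at which one more simple probe would increase $\K$, respectively $\R$. Let $p$ be $\hbar$ times the out-weight of $F$. Then $p\le X_k$.

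As $z$ grows, simple probes arrive in $F$ at rate $p/\hbar$. As $\tau$ grows, compound probes with a neighbour in $F$ arrive at rate $\Phi_n(p,y)/\hbar$. A new probe increases $\K$ if and only if it has a neighbour in $F$, because a path enters the probe through a single vertex. This settles the cut case.

In the rank case, let $V$ be the space of vectors indexed by layer $k$ which are produced by the inputs and annihilated by all the present probes. A new probe increases $\R$ if and only if its linear form does not vanish on $V$. Thus $F$ is the set of coordinates that do not vanish identically on $V$. Let $\Delta/\hbar$ be the rate of compound probes which have a neighbour in $F$ but do not increase $\R$. The formulas follow. Note that $F$ shrinks as probes are added.

In the extinction case,
\begin{equation}\label{tilt}
e^{-W(\tau,z)/\hbar}=\E\exp\big(-(\tau\Phi_n(X_k,y)+zX_k)/\hbar\big).
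\end{equation}
Let $p$ have the law of $X_k$ tilted by this exponential. The exponential is a decreasing function of $X_k$, which gives the stochastic order.
\end{proof}

The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{var}
For bounded $x,y,z$, the variances of $\hbar\K(\tau,z)$ and $\hbar\R(\tau,z)$ are at most $C\hbar$.
\end{lemma}

We also need to describe the level sets of $H$. Condition (G) forces $h(p,0)\to\infty$ as $p\to\infty$. Otherwise $h(\cdot,0)\le C_0$ for some $C_0\ge0$. For every $x$ and large $n$, the $j$-th iterate of $f_n$ from $\infty$ would then be at least $x(1-(C_0+1)/n)^j$, contradicting (G).

So for $q>0$, the function $H(\cdot,q)$ is convex, vanishes at $0$, and has derivative $\partial_1H(p,q)\ge qh(p,0)\to\infty$. For $E>0$ it follows that
\[
\{p\ge0:H(p,q)\le E\}=[0,p_E(q)].
\]
Here $p_E(q)$ is continuous in $(E,q)$, tends to $\infty$ as $q\to0$, and satisfies $\partial_1H(p_E(q),q)>0$. The area in \eqref{S} equals $\int_0^\infty p_E(q)\,\dd q$.

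\subsection{The upper bound}

\begin{proposition}\label{upper}
In the cut and extinction cases, $\limsup_nW_T(y)\le S(t)$ for all $x,y>0$.
\end{proposition}

\begin{proof}
For $y',y''\ge0$, use compound probes with parameter $y''$ and integrate Lemma \ref{deriv} along $z=(1-\tau)y'$. By \eqref{Phi},
\begin{equation}\label{hopf}
W_{k+1}(y'')\le W_k(y')+\frac1n\sup_{p\ge0}\big(n(y''-y')\,p-H_n(p,y'')\big).
\end{equation}
We apply this along a suitable curve.

For $0<q_0<y$, let $w_E(q)=\partial_1H(p_E(q),q)$ and $\mathcal T(E)=\int_{q_0}^y\dd q/w_E(q)$. The function $\mathcal T$ is continuous and tends to $0$ as $E\to\infty$. Choose $\bar p$ with $\int_0^{\bar p}h(p,0)\dd p\ge1$. Then $H(\bar p,q)\ge q$, so $p_{q_0}(q)\le\bar p$ for $q\ge q_0$. Therefore
\[
\mathcal T(q_0)\ge\frac{\log(y/q_0)}{h(\bar p,y)} .
\]
For small $q_0$ there is thus an $E>0$ with $\mathcal T(E)=t$. Let $q(\cdot)$ solve $q'=w_E(q)$ with $q(0)=q_0$ and $q(t)=y$.

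Put $y_k=q(kt/T)$. Then $n(y_{k+1}-y_k)=w_E(y_{k+1})+o(1)$, uniformly in $k$. The functions $H_n(\cdot,q)$ are convex and converge locally uniformly to a superlinear limit. So the suprema in \eqref{hopf} are attained in a fixed compact set. They equal
\[
\sup_p\big(w_E(q)p-H(p,q)\big)+o(1)=w_E(q)p_E(q)-E+o(1),\qquad q=y_{k+1}.
\]
Sum \eqref{hopf} over $k$, and use $W_1(y_1)\le|\mu_n|xy_1$. This gives
\[
\limsup_nW_T(y)\le xq_0+\int_{q_0}^yp_E(q)\,\dd q-Et\le xq_0+S(t).
\]
Let $q_0\to0$.
\end{proof}

\subsection{The lower bound}

Fix $E,x,\bar y>0$ and $\varepsilon\in(0,1)$, and put
\[
\omega(y)=\min\{x,\ (1-\varepsilon)p_E(y),\ x(\bar y-y)_+\},\qquad\Omega(y)=\int_0^y\omega .
\]
The function $\omega$ is uniformly continuous on $[0,\infty)$. By convexity, $H(p,y)\le(1-\varepsilon)E$ for $0\le p\le\omega(y)$.

\begin{proposition}\label{lower}
In the rank and extinction cases, $\liminf_nW_T(\bar y)\ge\Omega(\bar y)-Et$.
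\end{proposition}

\begin{proof}
\emph{Step 0: bounded weights.} Delete all vertices with $u\vee v>B$. In the extinction case this lowers $W_T(\bar y)$. In the rank case, by \eqref{big}, it changes $W_T(\bar y)$ by at most $C\beta(B)+o(1)$. So it suffices to prove the bound in the truncated graph, for every large $B$. We keep the same notation for that graph.

The inequalities in Lemma \ref{basic} i) remain true, and $\int(u+v)\,\dd\mu_n\le C/n$. Locally uniformly,
\begin{equation}\label{Htr}
H_n(p,y)\le H(p,y)+\beta(B)py+o(1).
\end{equation}
We take $B$ so large that $\beta(B)x\bar y\le\varepsilon E$.

Given $X_k$, the variable $X_{k+1}$ is compound Poisson. Its $j$-th cumulant is at most $\hbar^{j-1}X_k\int v^{j-1}\dd\mu_n$. Hence $\E[X_{k+1}^3\mid X_k]\le(1+C/n)X_k^3+C/n$, and so $\E p^3\le\E X_k^3\le C$.

A compound probe counted by $\Delta$ has at least two edges from $F$. Therefore $\Delta\le yp^2\int u\,\dd\mu_n$, and
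\begin{equation}\label{apriori}
|H_n(p,y)|+n\Delta\le Cy(1+p^2),\qquad y\le\bar y+1 .
\end{equation}
By Lemma \ref{deriv}, the derivative of $W$ in $\tau$, along a line on which $z+\tau y$ is constant, equals $-\E[H_n(p,y)/n+\Delta]$. In particular,
\begin{equation}\label{step}
W_{k+1}(y)-W_k(y)=-\frac1n\int_0^1\E\big[H_n(p,y)+n\Delta\big]\,\dd\tau,
\end{equation}
where $p$ and $\Delta$ are taken at $(\tau,(1-\tau)y)$. Comparing both $W(\tau,z)$ and $W_{k+1}$ with $W_k$, and using \eqref{apriori}, we also get
\begin{equation}\label{close}
W(\tau,z)=W_{k+1}(z+\tau y)+O(1/n),\qquad y\le\bar y,\quad z+\tau y\le\bar y+1 .
\end{equation}

\emph{Step 1: reduction to a point of contact.} Let $\mathfrak m_k=\min_{y\ge0}(W_k(y)-\Omega(y))$. The minimum is attained in $[0,\bar y]$, because $W_k$ is continuous and nondecreasing while $\Omega$ is constant beyond $\bar y$. Since $\omega\le x$, we have $\mathfrak m_1\ge-O(1/n)$.

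Let $y\in[0,\bar y]$ be a minimizer for $k+1$, and let $z=(1-\tau)y$. We shall show that, uniformly in $k$ and $\tau$,
\begin{equation}\label{goal}
\E\big[H_n(p,y)+n\Delta\big]\le E+o(1).
\end{equation}
By \eqref{step}, this gives $\mathfrak m_{k+1}\ge\mathfrak m_k-(E+o(1))/n$. The proposition follows by summing over $k$.

By \eqref{apriori}, \eqref{goal} holds when $y$ is below some $y_*>0$. So assume $y\ge y_*$. To obtain uniformity, we argue along arbitrary sequences of $k$ and $\tau$. We write $o_\P(1)$ for terms that tend to $0$ in probability. The minimality of $y$ means that
\begin{equation}\label{touch}
W_{k+1}(y')-W_{k+1}(y)\ge\Omega(y')-\Omega(y)\qquad\text{for all }y'\ge0 .
\end{equation}

\emph{Step 2: $p\le\omega(y)+o_\P(1)$.} Fix $\delta\in(0,1)$. We claim that
\begin{equation}\label{left}
\delta yp\le W(\tau,z)-W\big((1-\delta)\tau,(1-\delta)z\big)+o_\P(1).
\end{equation}

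Consider first the extinction case. Put $r(p)=\tau\Phi_n(p,y)+zp=yp+o_\P(1)$. By \eqref{tilt}, $\hbar\log\E e^{\delta r(p)/\hbar}$ is exactly the difference in \eqref{left}. Markov's inequality gives the claim.

In the rank case, add the probes progressively, with parameters $(s\tau,sz)$ for $s\in[0,1]$. Let $p_s$ and $\Delta_s$ be the corresponding variables. Then $p_s$ is nonincreasing and $p_1=p$. The counting process $s\mapsto\R(s\tau,sz)$ has intensity
\[
\hbar^{-1}\big(yp_s-\tau(H_n(p_s,y)/n+\Delta_s)\big).
\]
Its compensated version has variance at most $\E\R(\tau,z)\le C/\hbar$. Using \eqref{apriori}, we obtain
\[
\delta yp\le y\int_{1-\delta}^1p_s\,\dd s=\hbar\R(\tau,z)-\hbar\R\big((1-\delta)\tau,(1-\delta)z\big)+o_\P(1).
\]
Lemma \ref{var} now gives \eqref{left}.

By \eqref{close} and \eqref{touch}, the right side of \eqref{left} is at most $\int_{(1-\delta)y}^y\omega+o_\P(1)$. Divide by $\delta y$ and let $\delta\to0$. This proves that $p\le\omega(y)+o_\P(1)$.

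Together with \eqref{Htr}, this yields $H_n(p,y)\le E+o_\P(1)$. Since $\E p^3\le C$, the bound \eqref{apriori} provides uniform integrability. Therefore
\begin{equation}\label{half}
\E H_n(p,y)\le E+o(1),\qquad\E p\le\omega(y)+o(1).
\end{equation}
This completes the extinction case.

\emph{Step 3: $n\E\Delta\to0$ in the rank case.} Given the configuration, sample $j$ vertices of $F$ independently, with probabilities proportional to their out-weights. Let $d_j$ be the conditional probability that their coordinates are linearly dependent as forms on $V$. Set $d_j=0$ if $F$ is empty. Note that $d_1=0$.

A compound probe with in-weight $u$ has Poisson$(up)$ edges from $F$, and their tails are such samples. If there is at least one and their coordinates are independent, the probe increases the rank, whatever its nonzero coefficients. Hence
\begin{equation}\label{series}
n\Delta\le C\sum_{j\ge2}\frac{B^{j-2}p^j}{j!}\,d_j .
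\end{equation}
The variable $p$ is tight and $n\Delta$ is uniformly integrable. So it suffices to prove that $\E[pd_j]\to0$ for each fixed $j$.

Add further simple probes, with parameter $z'\in[0,\delta]$, and let $p^{z'}\le p$ be the new value of $p$. Let $o_\delta$ be the modulus of continuity of $\omega$ at scale $\delta$. By Lemma \ref{deriv}, \eqref{close} and \eqref{touch},
\[
\int_0^\delta\E p^{z'}\,\dd z'=W(\tau,z+\delta)-W(\tau,z)\ge\delta(\omega(y)-o_\delta)-O(1/n).
\]
The difference $p-p^{z'}$ is nonnegative and nondecreasing in $z'$. With \eqref{half}, we get
\begin{equation}\label{pin}
\E[p-p^{\delta/2}]\le2o_\delta+o(1).
\end{equation}

Let $p^{[j]}$ be the value of $p$ after simple probes are added at $j$ independent samples from $F$. A coordinate lies in the span of some others on $V$ exactly when it leaves $F$ once those others are probed. A union bound over the samples therefore gives $\E[pd_j]\le j\,\E[p-p^{[j]}]$.

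Among the extra probes with parameter $\delta/2$, those falling in $F$ are independent samples. Their number is Poisson with mean $\delta p/(2\hbar)$. For every $p\ge0$,
\[
p\,\P\big(\mathrm{Poisson}(\delta p/2\hbar)<j\big)\le C_j\hbar/\delta .
\]
Consequently $\E[p-p^{[j]}]\le\E[p-p^{\delta/2}]+C_j\hbar/\delta$. By \eqref{pin}, $\limsup_n\E[pd_j]\le2jo_\delta$. Let $\delta\to0$. This proves \eqref{goal}.
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\K_n\ge\R_n\ge\R_T(x,\bar y)$ and $\P(\K_n=0)\le\P(\K_T(x,\bar y)=0)$. As $x,\bar y\to\infty$ and $\varepsilon\to0$, $\Omega(\bar y)$ increases to the area in \eqref{S}. Proposition \ref{lower} and Lemma \ref{var} thus give all three lower bounds.

For the upper bounds, let $j=\lfloor\delta n\rfloor$ with $2\delta<t$. Let $X$ be $\hbar$ times the out-weight reached in layer $j$ from layer $1$. Let $Y$ be $\hbar$ times the in-weight of the vertices of layer $T-j+1$ that lead to layer $T$. These variables are independent of each other and of the layers between them. By (G), their means are at most $C_\delta$.

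Every crossing path contains an input--output path of the middle section, for a source of strength $X$ and a sink of strength $Y$. Thus $\K_n\le\K_{T-2j}(X,Y)$. For all $i$ and $\lambda$, this gives
\begin{equation}\label{reduce}
\P(\K_n\ge i)\le\P\big(\K_{T-2j}(\lambda,\lambda)\ge i\big)+2C_\delta/\lambda ,
\end{equation}
and also
\[
\P(\K_n=0)\ge\tfrac14\,\P\big(\K_{T-2j}(2C_\delta,2C_\delta)=0\big).
\]
By Proposition \ref{upper} and Lemma \ref{var}, the three upper bounds hold with $S(t-2\delta)$ in place of $S(t)$.

By \eqref{reduce} and \eqref{paths}, $\hbar\K_n$ is tight. The lower bound then shows that $S(t)<\infty$, for every $t>0$. So $S$ is a finite convex function on $(0,\infty)$, and is continuous. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
i) Take $n=T$, and define $\varpi$ by $1-e^{-\varpi}=(1+\theta/n)/N$. Put $\hbar=n^2\varpi\sim T^2/N$ and $\mu_n=N\varpi\,\delta_{(1/n,1/n)}$. This is the model of the corollary, except that the layers have Poisson$(N)$ sizes. Conditions (A) and (G) hold with $h=x+y-\theta$, so Theorem \ref{T3} applies to it.

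To pass to layers of size $N$, couple the two graphs so that in each layer the smaller vertex set is contained in the larger. The expected difference in size is $O(\sqrt N)$ per layer. Fix $x$ and $y$, and count input--output paths in the union of the two graphs as in \eqref{paths}. The expected number of vertices that lie on such paths and are not common to both graphs is at most
\[
C\hbar^{-1}TN^{-1/2}(1+CN^{-1/2})^T=o(\hbar^{-1}).
\]
So the variables $\hbar\K_k(x,y)$ and $\hbar\R_k(x,y)$ differ between the two models by $o(1)$ in $L^1$. The reduction to finite $x$ and $y$ in the proof of Theorem \ref{T3} used only inclusions and \eqref{mean}. Both remain valid for layers of size $N$.

Let $\theta=0$. The substitution $(x,y)=(rs,r(1-s))$ gives
\[
\mathrm{Area}\{xy(x+y)\le2E\}=\tfrac12I\,(2E)^{2/3},\qquad I=\int_0^1\frac{\dd s}{(s(1-s))^{2/3}}=\frac{\sqrt3\,\Gamma(1/3)^3}{2\pi}.
\]
Maximizing over $E$ yields $S(1)=2I^3/27=\kappa$.

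ii) Take $\hbar=1$ and $\mu_n=\delta_{(1/n,1/n)}$, so that the layers have Poisson$(n^2)$ sizes. Let $\K_n(t)$ be the number of disjoint paths across $\lfloor nt\rfloor$ full layers. For finite $\lambda$, the number of disjoint source--sink paths is a function of the backbone as a multigraph. It therefore converges in law, by Theorem \ref{T1}. The limit is stochastically increasing in $\lambda$, so $\K(t)$ is well defined. Monotonicity and \eqref{reduce} give, for all $i$ and $\delta>0$,
\[
\limsup_n\P\big(\K_n((1+\delta)t)\ge i\big)\le\P(\K(t)\ge i)\le\liminf_n\P(\K_n(t)\ge i).
\]
Given $t_l\to0$ and thresholds $i_l$, choose $n_l$ so large that $n_lt_l\to\infty$ and these inequalities hold at $n=n_l$ up to an error $1/l$. Theorem \ref{T3}, for this model with $\hbar\sim t_l^2$, gives
\[
t_l^2\K_{n_l}(t_l)\to\kappa,\qquad t_l^2\K_{n_l}((1+\delta)t_l)\to\kappa/(1+\delta)^2
\]
in probability. Take $i_l=(\kappa\pm\varepsilon)/t_l^2$, with $\delta$ small compared to $\varepsilon$, to conclude.
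\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{basic} and of \eqref{LK}}\label{appA}

The function $h_n-h_n(0,0)=n\int(1-e^{-ux-vy})\,\dd\mu_n$ is the Laplace exponent of a compound Poisson law on $[0,\infty)^2$. By (A) and the continuity theorem, these laws converge to an infinitely divisible law. The L\'evy--Khintchine formula gives \eqref{LK}.

Each $h_n$ is concave and nondecreasing, and $h$ is continuous. So the convergence is locally uniform, and
\[
h_n(x,y)-h_n(0,0)\le(1+x+y)\big(h_n(1,1)-h_n(0,0)\big).
\]
The two bounds on $\mu_n$ express the boundedness of $h_n(0,0)$ and $h_n(1,1)$. This proves i). Part ii) follows from
\[
(1-e^{-1})\,n\mu_n(u\vee v>B)\le h_n(1/B,1/B)-h_n(0,0).
\]

By concavity, $\partial_xh_n\to\partial_xh$ on $(0,\infty)^2$. These are the Laplace transforms of $nu\mu_n$ and of $b\delta_{(0,0)}+uM$. Hence $nu\mu_n\to M_{2,1}$ vaguely, and likewise $nv\mu_n\to M_{1,2}$. Multiplying by monomials gives iii).

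Conversely, let $h$ be given by \eqref{LK}. Let $M_n$ be the restriction of $M$ to $\{u+v>n^{-1/2}\}$, so that $|M_n|=O(\sqrt n)$. Translate the measure
\[
\big(1-(a+|M_n|)/n\big)\delta_{(0,0)}+M_n/n
\]
by the vector $n^{-1}(b+n^{-1/2},\,c+n^{-1/2})$. For large $n$, the result is an admissible $\mu_n$, and $h_n\to h$.

\subsection{Proof of Lemma \ref{var}}\label{appB}

We use the Poincar\'e inequality \cite[Theorem 18.7]{LP}: for a Poisson process $\xi$ of intensity $\Lambda$ and a square integrable $f(\xi)$,
\[
\mathrm{Var}f(\xi)\le\int\E\big(f(\xi+\delta_w)-f(\xi)\big)^2\Lambda(\dd w).
\]
Let $U$ be $\K(\tau,z)$ or $\R(\tau,z)$. Let $\mathcal F_j$ be generated by the first $j$ layers, with their incoming edges and coefficients. Given $\mathcal F_{j-1}$, layer $j$ with these marks is a Poisson process, and $\E[U\mid\mathcal F_j]$ is a function of it.

Adding a vertex $(u,v)$ to layer $j$ changes $U$ by at most one. It does so only if the vertex is reached from the source and leads to a probe. The vertex is reached with probability at most $uX_{j-1}$. Given $\mathcal F_j$, it leads to a probe with probability at most $1\wedge Cv$, by the path count in \eqref{paths}. Therefore
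\[
\mathrm{Var}\big(\E[U\mid\mathcal F_j]\,\big|\,\mathcal F_{j-1}\big)\le\frac{X_{j-1}}\hbar\int u(1\wedge Cv)^2\,\dd\nu_n\le\frac{CX_{j-1}}\hbar\int(1\wedge v)\,\dd\mu_n\le\frac{CX_{j-1}}{n\hbar}.
\]
Given $\mathcal F_k$, the probes that have a reached neighbour form a Poisson process of total intensity at most $CX_k/\hbar$. So $\mathrm{Var}(U\mid\mathcal F_k)\le CX_k/\hbar$. Take expectations and sum over $j$. By \eqref{mean}, $\mathrm{Var}\,U\le C/\hbar$.

\subsection{Layers of fixed size}\label{appC}

Let $\hbar=1$, and suppose that $N=|\nu_n|$ is an integer. Let each layer consist of $N$ independent vertices with law $\nu_n/N$. By Lemma \ref{basic} i), at least half of the mass of $\mu_n$ lies in $\{u+v\le C/n\}$. Hence $N\ge n^2/C$.

Formulas \eqref{paths}, \eqref{big} and \eqref{mean} are unchanged. In Lemma \ref{exact}, a layer with $l$ planted ordinary vertices acquires the factor $N(N-1)\cdots(N-l+1)/N^l$. In its Laplace transform, $e^{-\Phi_n}$ is replaced by $(1-\Phi_n/N)^{N-l}$. For bounded $l$, both changes are $O(1/N)=O(n^{-2})$, uniformly in the arguments. They add $O(1/n)$ to the tightness bound in Proposition \ref{semigroup}, and they do not alter the limit $\mathcal L$. So that proposition, for $r=1$, and Theorem \ref{T1} hold for this model too.

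\end{document}
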